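# An isolated band of collective tunneling excitations in continuum dipolar superlattice gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-lying excitations of $N$ dipolar fermions in a one-dimensional double-well superlattice of $N$ cells are derived from the continuum Hamiltonian. All Bloch bands, the tunneling between cells and the full dipolar tail are retained. For a deep lattice and weak interactions we prove, with constants independent of $N$, that exactly $N$ levels form an isolated band above the ground state. Each of them agrees with the corresponding level of a long-range pseudo-spin chain up to an exponentially small error. A local tilt launches a wave in this band that remains undamped for all times. The dispersion relation is obtained with a controlled remainder and corrects the semiclassical formula at second order.

## I. Introduction

A collective excitation is sharply defined when it forms a band separated from the states into which it could decay. Such bands are usually found in effective lattice models. Whether they belong to the underlying continuum system is a separate question, because the neglected terms add up to a perturbation that grows with the particle number.

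Cao, Mistakidis, Deng and Schmelcher [1] found a phonon-like excitation of dipolar fermions in a double-well superlattice. Each fermion tunnels within its own cell, and the interaction passes this motion along the lattice. Their evidence consists of simulations of up to eleven particles and a semiclassical derivation based on the pseudo-spin mapping of Ref. [2]. That derivation keeps two orbitals per cell and nearest-neighbor interactions, drops the inter-cell tunneling, and works to first order. Later work added empty and doubly occupied cells within a Hubbard model [3]. The nearest-neighbor spin chain is exactly solvable [4], and high-order series are available for long-range chains [5]. Bound particle–hole pairs have been studied in tight-binding models of solids and of cold atoms [6].

Rigorous constructions of quasiparticle bands exist for lattice systems [7,8]. The closest to our problem is that of Yarotsky [8]. It requires a bounded perturbation of finite range, and a local level that is not a sum of other local excitation energies. All three conditions fail here. The kinetic energy linking the cells is unbounded, the interaction has a power-law tail, and an excitation within a cell is degenerate with the transfer of a fermion to another cell. Stability of the ground-state gap is known for relatively bounded [9], long-range [10] and fermionic [11] perturbations, and recently uniformly in the lattice spacing [12]. Those results do not resolve this degeneracy.

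Here we prove that the collective band exists for the continuum Hamiltonian of Ref. [1] at every particle number, and we bound the error of the pseudo-spin description level by level. To our knowledge neither statement was known. The proof uses the coupled-cluster fixed point and the $\ell^1$ resolvent method of Refs. [7,8]. It also uses the folding construction of Coifman and Meyer [13], a lattice version of which appears in Ref. [12]. The additional ingredients are a norm that controls all higher bands through the Pauli principle, and a resolvent estimate on the scale of the interaction.

Section II introduces the setup (II.A) and presents the collective band (II.B), the dynamics after a local tilt (II.C) and the dispersion relation (II.D). Section III contains the discussion. The proofs are given in Appendices A–D.

## II. Collective excitations of the continuum gas

### A. Setup

We consider $N\ge3$ spin-polarized fermions with the dimensionless Hamiltonian

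$$H=\sum_{p=1}^N\Big[-\tfrac12\partial_{x_p}^2+v(x_p)\Big]+\sum_{p<q}W(x_p-x_q),\qquad W(x)=\frac{D}{|x|^3+\delta}. \tag{1}$$

The potential $v=2V_0(\cos2x-\frac18)^2$ equals the superlattice $V_0(\sin^2x+2\cos^22x)$ of Ref. [1] up to a constant. The cells are $I_i=(i\pi-\frac\pi2,\,i\pi+\frac\pi2)$ for $i=1,\dots,N$. Their wells lie at $i\pi\pm a/2$, where $a=\arccos\frac18$. We allow either hard walls or a ring, on which $W$ is summed over periodic images. The distance between cells is denoted by $d(i,j)$.

Let $\varphi_0,\varphi_1$ be the two lowest states of one cell with Dirichlet ends, and let $\mu\mp J$ be their energies. The orbitals $w_\pm=(\varphi_0\pm\varphi_1)/\sqrt2$ lie in the left ($+$) and right ($-$) wells. Their translates define

$$W_{i\alpha,j\alpha'}=\iint w_{i\alpha}(x)^2\,W(x-y)\,w_{j\alpha'}(y)^2\,dx\,dy .$$

The pseudo-spin chain, with Pauli matrices $s^x_i,s^z_i$, is

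$$H_{\rm ps}=-J\sum_i s^x_i-\sum_{i<j}V_{ij}s^z_is^z_j+\sum_iU_is^z_i, \tag{2}$$

$$V_{ij}=-\tfrac14\sum_{\alpha,\alpha'}\alpha\alpha'W_{i\alpha,j\alpha'},\qquad U_i=\tfrac14\sum_{j\ne i}\sum_{\alpha,\alpha'}\alpha W_{i\alpha,j\alpha'},$$

with $V_{ii}=0$. On the ring $U_i=0$. In a deep lattice the coupling at distance $r$ approaches

$$V^{(r)}=\tfrac14\big[W(r\pi-a)+W(r\pi+a)-2W(r\pi)\big].$$

It decays as $r^{-5}$, and $V^{(1)}\approx0.0377D$.

We fix $0<\delta\le10^{-2}$ and write $\beta=\sqrt{V_0}$ and $g=D/J$. All results hold in the regime

$$\beta\ge\beta_0(\delta),\qquad e^{-\beta/12}\le g\le g_0 . \tag{3}$$

Here $g_0>0$ and every constant $C$ below are absolute, and $\beta_0$ is independent of $N$ and $g$.

### B. Ground state and collective band

**Theorem 1.** *In the regime (3), for either boundary condition and every $N$, the ground state $\psi_0$ of $H$ is nondegenerate. Exactly $N$ excitation energies $\omega_1\le\dots\le\omega_N$ satisfy*

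$$|\omega_n-2J|\le0.09D ,$$

*and all others exceed $2J+0.16D$. If $\omega^{\rm ps}_n$ is the $n$-th excitation energy of $H_{\rm ps}$, then*

$$|\omega_n-\omega_n^{\rm ps}|\le CJe^{-\beta/6},\qquad n=1,\dots,N. \tag{4}$$

The upper gap is proportional to $D$ rather than to $J$. At $D=0$ the gas is a band insulator, and its $N^2$ lowest particle–hole states are degenerate up to the exponentially small bandwidths. The repulsion raises the $N(N-1)$ states that contain a doubly occupied cell. The remaining $N$ states form the collective band, which is therefore a band of Frenkel excitons. The lower bound on $g$ in (3) ensures that this binding dominates the tunneling between cells.

### C. Collective dynamics after a local tilt

Let $Z_i=n_{i+}-n_{i-}$ be the population imbalance of the two well orbitals of cell $i$. These orbitals are defined in Appendix A and differ from $w_{i\pm}$ by $O(e^{-\beta/2})$. With $E_0$ the ground-state energy, the connected correlation function of the imbalance is the $N\times N$ matrix

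$$S_{ij}(t)=\langle\psi_0|Z_ie^{-i(H-E_0)t}Z_j|\psi_0\rangle-\langle Z_i\rangle\langle Z_j\rangle .$$

We also treat the protocol of Ref. [1]. The gas starts in $\psi_0$, and the left half of cell $j$ is raised by $V_1$ during $0\le t\le t_1$. The resulting state is denoted by $\psi(t)$. For an isolated cell the pulse would produce the amplitudes

$$\binom{c_0}{c_1}=\exp\left[-it_1\begin{pmatrix}V_1/2&V_1/2\\V_1/2&2J+V_1/2\end{pmatrix}\right]\binom10 .$$

**Theorem 2.** *In the regime (3), the band has an orthonormal basis $\xi_1,\dots,\xi_N$ in which $H-E_0$ is a Hermitian matrix $\Omega$. In operator norm, for all $t$,*

$$\|\Omega-(2J-V)\|\le Cg^2J,\qquad \|S(t)-e^{-i\Omega t}\|\le Cg . \tag{5}$$

*For all $t\ge t_1$,*

$$\Big\|e^{iE_0t}\psi(t)-c_0\psi_0-c_1\sum_i\big(e^{-i\Omega(t-t_1)}\big)_{ij}\,\xi_i\Big\|\le C\sqrt g\,(|V_1|+J)\,t_1 . \tag{6}$$

These errors grow neither with $t$ nor with $N$. Up to them, the local tunneling propagates as a single particle with Hamiltonian $\Omega$, at arbitrarily late times and through any number of reflections at the walls.

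### D. Dispersion relation

**Theorem 3.** *On the ring, in the regime (3), the band contains one level $\omega(k)$ for each momentum $k\in2\pi\mathbb Z/N$. With $\hat V(k)=\sum_jV_{ij}\cos k(j-i)$,*

$$\Big|\omega(k)^2-4J^2+4J\hat V(k)-2\sum_jV_{ij}^2\Big|\le CJ^2\big(g^3+e^{-\beta/6}\big), \tag{7}$$

$$\big|\omega(k)+\hat V(k)-\omega(k')-\hat V(k')\big|\le Cg^2J\,|k-k'| . \tag{8}$$

The semiclassical formula of Ref. [1] reads $\omega^2=4J^2-8JV^{(1)}\cos k$ in our sign convention. Equation (7) adds the dipolar tail and a positive second-order constant. These terms are familiar for spin chains [4,5]; the point of (7) is that they hold for the Hamiltonian (1), uniformly in $N$.

By (8), the group velocity is $-\hat V'(k)+O(g^2J)$. Its maximum is close to $2V^{(1)}\approx0.075D$ cells per unit time. This accounts for a size-independent transport velocity, as seen numerically in Ref. [1].

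## III. Discussion and conclusions

We have shown that the collective tunneling mode is an exact, isolated band of the continuum dipolar gas. Higher Bloch bands and inter-cell tunneling shift its levels by exponentially small amounts and do not damp it. This holds for arbitrarily long lattices, and it includes the edge fields generated by hard walls.

The results are asymptotic. We have not computed $g_0$ or $\beta_0$, so the theorems do not certify the particular values $V_0=10$, $D=0.3$ simulated in Ref. [1]. We also do not treat the approach to the single-kink regime, the range $g<e^{-\beta/12}$, or the scattering of several excitations.

## Appendix A: Lattice form of the continuum Hamiltonian

Throughout, $\beta$ is large, and $C_\delta$ denotes constants that may depend on $\delta$.

**One cell.** Let $h_i$ be $-\frac12\partial^2+v$ on $I_i$, with a Neumann condition at the left end and a Dirichlet condition at the right end. At a hard wall the condition is always Dirichlet. Denote the eigenpairs by $(\varepsilon_{in},f_{in})$, $n\ge0$. We call $n=0,1$ *low* and $n\ge2$ *high*.

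The Agmon distance between neighboring wells is $2(\sin a-a/8)\beta\approx1.6229\beta$ across the inner barrier. Across the outer barrier it is larger by $\pi\beta/4$. We use the following standard consequences of the harmonic approximation, Agmon estimates and the double-well splitting theorem [14].

- (S1) $e^{-1.63\beta}\le J\le e^{-1.62\beta}$.
- (S2) $\mu,\varepsilon_{i0},\varepsilon_{i1}=(2\sin a+o(1))\beta$, and $\varepsilon_{i2}=(6\sin a+o(1))\beta$.
- (S3) Within $1/25$ of the cell ends, $\varphi_0,\varphi_1,f_{i0},f_{i1}$ and their first two derivatives are $O(e^{-1.11\beta})$.
- (S4) $w_\pm^2$ converges to a point mass at its well, and $w_\pm$ has norm at most $e^{-\beta/2}$ on the opposite half of the cell.

Since $v\ge0$, we have $\varepsilon_{in}\ge\max(\beta,n^2/2)$. For high modes, $\varepsilon_{in}-\mu\ge\varepsilon_{in}/2$.

For $n,m\le1$, Green's formula and (S3) show that the product of $\langle\varphi_n,f_{im}\rangle$ with the difference of the two eigenvalues is $O(e^{-2.2\beta})$. Cutting off $\varphi_n$ near the cell ends gives a quasimode of $h_i$. By (S2), the $2\times2$ overlap matrix is therefore orthogonal up to $O(e^{-\beta})$. As $e^{-2.2\beta}/J\le e^{-0.57\beta}$, a suitable choice of signs gives

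$$\varepsilon_{i0},\varepsilon_{i1}=\mu\mp J+O(e^{-2.2\beta}),\qquad\|f_{in}-\varphi_n\|\le e^{-\beta/2}\quad(n\le1). \tag{A1}$$

**A localized basis.** Fix a smooth function $\theta(t)$ that equals $\pi/4$ near $t=0$ and vanishes for $t\ge1/25$. Around each interior cell boundary $b$, define the unitary $\mathcal F$ by

$$\binom{\mathcal Ff(b+t)}{\mathcal Ff(b-t)}=e^{\theta(t)\Sigma}\binom{f(b+t)}{f(b-t)},\qquad\Sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Elsewhere $\mathcal F$ is the identity. It commutes with $v$, which is even about $b$. Close to $b$ it puts the even part of $f$ on the right and the odd part on the left. Hence it maps the domain and form domain of $h=-\frac12\partial^2+v$ onto those of $\bigoplus_ih_i$, and

$$\mathcal Fh\mathcal F^{-1}=\bigoplus_ih_i+B,\qquad B=\Sigma\big(\theta'\partial_t+\tfrac12\theta''\big)+\tfrac12\theta'^2 .$$

The functions $u_{in}=\mathcal F^{-1}f_{in}$ form an orthonormal basis, and $u_{in}$ is supported within $1/25$ of $I_i$. The occupations $n_{i\pm}$ refer to $u_{i\pm}=(u_{i0}\pm u_{i1})/\sqrt2$.

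**Column sums.** Write $|f|_1=\sum_{j,m}|\langle f_{jm},f\rangle|$, and let $q$ be the quadratic form of $\bigoplus_ih_i$. For $y\ge1$ we have $\sum_m(1+\varepsilon_{jm}/y)^{-1}\le C\sqrt y$. If $f$ lies in the form domain and is supported in at most three cells, the Cauchy–Schwarz inequality gives

$$|f|_1\le Cy^{1/4}\big(\|f\|^2+q(f)/y\big)^{1/2}. \tag{A2}$$

For $f=f_{in}$, integration by parts yields

$$\varepsilon_{in}^2=\tfrac14\|f''\|^2+\|vf\|^2+\int v|f'|^2-\tfrac12\int v''|f|^2 .$$

There are no boundary terms, because $v'$ and $ff'$ vanish at the cell ends. Since $|v''|\le C\varepsilon_{in}^2$, we obtain $q(Bf)\le C\varepsilon_{in}^2$. Also $\|Bf\|^2\le C\varepsilon_{in}$. Now (A2) with $y=\varepsilon_{in}$, together with (S3), gives

$$|Bf_{in}|_1\le C\varepsilon_{in}^{3/4}\ \ (\text{all }n),\qquad|Bf_{in}|_1\le e^{-1.1\beta},\quad|\langle f_{jm},Bf_{in}\rangle|\le e^{-2.2\beta}\ \ (n,m\le1). \tag{A3}$$

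Next, (A2) with $y=\varepsilon_{in}(1+\kappa^2)$ gives $|\mathcal Fe^{i\kappa x}u_{in}|_1\le C\varepsilon_{in}^{1/4}(1+|\kappa|)^{1/2}$. Cut off $W$ smoothly around the distances relevant to cells $i$ and $j$. The result has $H^2$ norm at most $C_\delta D(1+d(i,j))^{-3}$, and the same bound holds for the integral of the modulus of its Fourier transform against $1+|\kappa|$. Expanding in $e^{i\kappa x}e^{-i\kappa y}$, we find

$$\sum_{p,p'}\big|\langle u_pu_{p'}|W|u_{in}u_{jm}\rangle\big|\le\frac{C_\delta D\,(\varepsilon_{in}\varepsilon_{jm})^{1/4}}{(1+d(i,j))^3}, \tag{A4}$$

where $p,p'$ run over all modes.

Finally, a set $A$ of distinct modes in at most three cells satisfies $|A|^3\le C\sum_A\varepsilon$. Hölder's inequality then gives

$$|A|^2\le\Big(\sum_A\varepsilon^{1/4}\Big)^2\le C\sum_A\varepsilon . \tag{A5}$$

This is where the Pauli principle enters.

**Many-body norms.** A configuration $\sigma$ is a set of $N$ occupied modes. In the reference configuration $\Phi$, the modes $(i,0)$ are occupied. The support of $\sigma$ is the set of cells in which it differs from $\Phi$.

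The local energy $E_i(\sigma)$ counts $1$ if mode $(i,0)$ is empty, $1$ if $(i,1)$ is occupied, and $(\varepsilon_{in}-\mu)/J$ for each occupied high mode. Set $E_X=\sum_{i\in X}E_i$ and $E=\sum_iE_i$, and define $H_0\sigma=E(\sigma)\sigma$. Note that $E_i\ge1$ on the support.

Let $\lambda=e^{-0.7\beta}$. We identify $\sigma$ with its Slater determinant divided by $\lambda^m$, where $m$ is its number of high particles. Let $\mathcal X$ be the $\ell^1$ space on this basis. From now on, $\|\cdot\|$ denotes its norm unless a Hilbert-space vector or an $N\times N$ matrix is meant. Creating a high particle carries a factor $\lambda$, and removing one carries $\lambda^{-1}$.

Put $\langle r\rangle=(1+10^{-3}r)^{3/2}$ and $\langle X\rangle=\langle\operatorname{diam}X\rangle$. Consider sums $Y=\sum_XY_X$ of number-conserving operators on sets $X$ of at most six cells, with the norms

$$\|Y_X\|_X=\sup_\sigma\frac{\|Y_X\sigma\|}{1+E_X(\sigma)},\qquad\|Y\|_*=\max_i\sum_{X\ni i}\langle X\rangle\|Y_X\|_X .$$

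**Lemma 1.** *Up to a constant, $H/J=H_0+Y_0+Y_1+Y_2$. Here $JY_0$ is the sum of $W_{i\alpha,j\alpha'}n_{i\alpha}n_{j\alpha'}$ over pairs of distinct wells, and $JY_1$ is the part of $B$ acting between high modes. These terms obey*

$$\|Y_0\|_*\le Cg,\qquad\|Y_1\|_*\le C\beta^{-1/4},\qquad\|Y_2\|_*\le\eta:=e^{-\beta/6}.$$

*Proof.* By (S4), $W_{i\alpha,j\alpha'}$ equals $W$ at the distance of the two wells, up to $o(1)D(1+d(i,j))^{-3}$. Since $\sum_rr^{-3}\langle r\rangle<\infty$, this gives the first bound. Each high particle contributes at least $\varepsilon_{in}/2J$ to $E_X$, so (A3) gives the second.

The remaining terms contribute to $\|Y_2\|_*$ as follows.

| Term | Bound |
|---|---|
| Level shifts in (A1), and $B$ between low modes | $Ce^{-2.2\beta}/J\le Ce^{-0.57\beta}$ |
| $B$ from low to high | $C\lambda e^{-1.1\beta}/J\le Ce^{-0.17\beta}$ |
| $B$ from high to low | $C\lambda^{-1}e^{-1.1\beta}=Ce^{-0.4\beta}$ |
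| $W$ with an incoming high mode | $C_\delta g\lambda^{-2}J\le C_\delta e^{-0.22\beta}$ |
| $W$ with incoming low modes and an outgoing high mode | $C_\delta g\lambda\beta^{1/2}$ |
| $W$ among four low modes, minus $Y_0$ | $C_\delta ge^{-\beta/2}$ |

The third row uses the symmetry of $B$ and the energy of the incoming high particle. The fourth and fifth rows use (A4). In the fourth, (A5) bounds the sum over all occupied pairs by $CJE_X$. The last row follows from (A1) and $\int|w_+w_-|\le2e^{-\beta/2}$. The total is at most $\eta$ for $\beta\ge\beta_0(\delta)$. ∎

## Appendix B: Coupled-cluster transformation

From here on, energies are measured in units of $J$. We study the family

$$H(\zeta)=H_0+Y,\qquad Y=Y_0+Y_1+\zeta Y_2,\qquad|\zeta|\le2g^2/\eta .$$

By (3), this complex disc contains the physical value $\zeta=1$. On the disc, $\|Y\|_*\le\epsilon:=C(g+\beta^{-1/4})$, which we may take as small as needed.

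For $\sigma\ne\Phi$, let $\hat\sigma$ act on the cells of $\operatorname{supp}\sigma$. It turns their reference state into their state in $\sigma$, with $\hat\sigma\Phi=\sigma$, and it annihilates their other basis states. These operators conserve particle number, have norm one on $\mathcal X$, and commute. A product of two of them vanishes if the supports overlap. Moreover $[H_0,\hat\sigma]=E(\sigma)\hat\sigma$.

For $T=\sum_{\sigma\ne\Phi}t_\sigma\hat\sigma$, define

$$|T|=\max_i\sum_{\sigma:\,i\in\operatorname{supp}\sigma}E(\sigma)\,\langle\operatorname{supp}\sigma\rangle\,|t_\sigma| .$$

The operator $T$ is bounded and nilpotent, and it preserves the domain of $H_0$. We write $\bar A=e^{-T}Ae^T$.

**Dressing a local operator.** Let $|T|\le1$, and let $A$ act on a set $X$ of at most six cells. Only configurations whose support meets $X$ contribute to $\bar A$. Expanding both exponentials gives terms

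$$\hat\tau_1\cdots\hat\tau_m\,A\,\hat\tau_{m+1}\cdots\hat\tau_n .$$

Such a term acts on $X'=X\cup\bigcup_l\operatorname{supp}\tau_l$, and $\langle X'\rangle\le\langle X\rangle\prod_l\langle\operatorname{supp}\tau_l\rangle$. Local energies add under nonvanishing products. Applied to a configuration $\rho$, the term therefore has norm at most

$$\|A\|_X\,(1+E_X(\rho))\prod_l(1+E_X(\tau_l)).$$

The sums over the $\tau_l$ give at most $e^{24|T|}$. Hence $\bar A=\sum_{X'\supset X}\bar A_{X'}$ with

$$\sum_{X'}\langle X'\rangle\|\bar A_{X'}\rho\|\le C\langle X\rangle\|A\|_X(1+E_X(\rho)). \tag{B1}$$

For $\bar A-A$ the bound gains a factor $|T|$. If $A$ is bounded, the energy factor can be dropped and $\|A\|_X$ replaced by the operator norm. We shall also use

$$\sum_{X\text{ meeting }\operatorname{supp}\tau}\langle X\rangle\|Y_X\|_X(1+E_X(\tau))\le2E(\tau)\|Y\|_* . \tag{B2}$$

**The fixed point.** Let $Q$ remove the $\Phi$ component. The vector $e^T\Phi$ is an eigenvector of $H(\zeta)$ if

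$$T\Phi=-H_0^{-1}Q\bar Y\Phi . \tag{B3}$$

We estimate the right side in the norm $|\cdot|$. A term of $\bar Y\Phi$ excites cell $i$ only if $i$ lies in $X$ or in some $\operatorname{supp}\tau_l$. Terms of the first kind contribute at most $C\|Y\|_*$ by (B1). For the second kind, fix $\tau_l$ and sum the other $\tau$'s as above. Then sum over $X$ using (B2), and finally over $\tau_l$. The result is at most $C\|Y\|_*|T|$.

Thus (B3) defines an analytic map of the unit ball into the ball of radius $C\epsilon$. By Cauchy's estimate, it has Lipschitz constant at most $1/2$ on the ball of radius $1/2$. Its fixed point is unique there and analytic in $\zeta$. Since $Y_1\Phi=0$, the image of $T=0$ has norm $O(g)$, and so

$$|T|\le Cg .$$

**The transformed Hamiltonian.** Let $E_0$ be the eigenvalue just found, and set $\bar H=e^{-T}(H(\zeta)-E_0)e^T$. Then $\bar H\Phi=0$ and $\bar H\sigma=[\bar H,\hat\sigma]\Phi$. Therefore

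$$\bar H=H_0+K,\qquad K\sigma=[\bar Y,\hat\sigma]\Phi,\qquad K\Phi=0 .$$

Only sets $X$ that meet $\operatorname{supp}\sigma$ contribute to the commutator. By (B1) and (B2), $K\sigma=\sum_{X'}K_{X'}\sigma$ with

$$\sum_{X'}\langle X'\rangle\|K_{X'}\sigma\|\le C\|Y\|_*E(\sigma). \tag{B4}$$

Here each $X'$ meets $\operatorname{supp}\sigma$, and $K_{X'}\sigma$ consists of configurations supported in $X'\cup\operatorname{supp}\sigma$.

For each cell $j$, define $\|\phi\|_j=\sum_\sigma|\phi_\sigma|\langle\operatorname{supp}\sigma\cup\{j\}\rangle$. Equation (B4) gives $\|K\phi\|\le C\epsilon\|H_0\phi\|$, and likewise in every $\|\cdot\|_j$. The operator estimates in this appendix and the next hold in all these norms.

Separating the three parts of $Y$, we have, relative to $H_0$,

$$K=K'+K''+O(g^2),\qquad K'\sigma=[Y_0,\hat\sigma]\Phi,\qquad K'=O(g). \tag{B5}$$

The part $K''=O(\epsilon)$ comes from $\bar Y_1$. Every configuration in its range contains a high particle, because $Y_1$ produces one and no $\hat\tau$ removes it. On configurations without high particles $K''=O(\epsilon g)$, because every nonzero term then contains a factor $T$.

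The operator $Q\bar HQ=(1+O(\epsilon))H_0$ is invertible on $Q\mathcal X$. Hence

$$\ell(\phi)=\phi_\Phi-\big[K(Q\bar HQ)^{-1}Q\phi\big]_\Phi$$

is the unique bounded functional with $\ell(\Phi)=1$ and $\ell\bar H=0$. Since $K''$ has no $\Phi$ component in its range,

$$|\ell(\sigma)|\le Cg\qquad(\sigma\ne\Phi). \tag{B6}$$

## Appendix C: Isolation of the band

**First order.** The configurations with $E=2$ are of two kinds. The states $|j\rangle=Z_j\Phi$ have one fermion in every cell; let $P$ be the coordinate projection on them. The others have an empty cell $i$ and a doubly occupied cell $j$; let $P'$ project on those. Put $\mathcal P=P+P'$ and $R=Q-\mathcal P$. On the range of $R$ we have $E\ge4$.

The block $\mathcal PK'\mathcal P$ equals that of $Y_0-\langle\Phi|Y_0|\Phi\rangle$, and $Y_0$ conserves the particle number of each cell. On $P$ the block is the matrix $-V$. On $P'$ it is diagonal, with entries

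$$\Delta_{ij}=W_{j+,j-}+\sum_{l\ne i,j}\bar W_{jl}-\sum_{l\ne i}\bar W_{il},\qquad\bar W_{il}=\tfrac14\sum_{\alpha,\alpha'}W_{i\alpha,l\alpha'} .$$

As $\beta\to\infty$, the coupling $\bar W$ at distance $r$ tends to $\bar W^{(r)}=\frac14[W(r\pi-a)+W(r\pi+a)+2W(r\pi)]$. For $\delta\le10^{-2}$, direct evaluation gives $W(a)>0.329g$ and

$$\sum_{r\ge1}\bar W^{(r)}<(0.0700+0.0048+0.0013+0.0018)\,g,$$

$$\sum_{r\ge1}|V^{(r)}|\langle r\rangle<(0.0379+0.0008+0.0003)\,g .$$

In each sum the last number bounds the tail. Consequently, for both boundary conditions and large $\beta$,

$$\Delta_{ij}\ge0.17g,\qquad\sum_i|V_{ij}|\langle d(i,j)\rangle\le0.08g . \tag{C1}$$

**Resolvent.** Since $\bar H\Phi=0$, the spectrum of $\bar H$ consists of $0$ and the spectrum of $Q\bar HQ$. For $\operatorname{Re}z\le3$, a Neumann series inverts $A(z)=R(\bar H-z)R$, with $\|H_0A(z)^{-1}\|\le C$.

By (B5), both $\mathcal PKRH_0^{-1}$ and $RK\mathcal P$ are $O(g)$. The Schur complement on $\mathcal P$ is therefore

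$$F(z)=2-z+\mathcal PK'\mathcal P+O(g^2).$$

Suppose that $\operatorname{Re}z\le2+0.16g$ and $|z-2|\ge0.09g$. By (C1), the inverse of $2-z+\mathcal PK'\mathcal P$ has norm at most $100/g$. Thus $F(z)$ is invertible for small $g_0$, and $z$ is not in the spectrum of $Q\bar HQ$.

On the circle $|z-2|=g/8$, the blocks of the resolvent are as follows.

- The $\mathcal P\mathcal P$ block is $(2-z+\mathcal PK'\mathcal P)^{-1}+O(1)$.
- The off-diagonal blocks are $O(1)$.
- The $RR$ block is $A(z)^{-1}+O(g)$, where $A(z)^{-1}$ is analytic inside the circle.

The error bounds survive multiplication by $H_0$ from the left. The circle has length $O(g)$, so its Riesz projection $\bar\Pi$ satisfies

$$\bar\Pi=P+O(g),\qquad\|H_0\bar\Pi\|\le C,\qquad(\bar H-2)\bar\Pi=-VP+O(g^2). \tag{C2}$$

These estimates include the $\Phi$ row and column, by $\bar\Pi\Phi=0$, $\ell\bar\Pi=0$ and (B6). In particular, $\bar\Pi$ has rank $N$.

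**Return to the Hilbert space.** For $\zeta=0$ and $\zeta=1$, the operator $H(\zeta)$ is self-adjoint with compact resolvent. The space $\mathcal X$ is continuously and densely embedded in the Hilbert space. By closedness, the self-adjoint operator extends the operator on $\mathcal X$.

If $z$ lies in the resolvent set on $\mathcal X$, then $H(\zeta)-z$ has dense range. Hence $z$ is not an eigenvalue, and the two resolvents agree on $\mathcal X$. The Riesz projections then agree on a dense subspace and have the same rank.

This proves the first two sentences of Theorem 1, also for $H(0)$. It shows as well that $\psi_0\propto e^T\Phi$, and that the band projection is $\Pi=e^T\bar\Pi e^{-T}$. Uniqueness of $\ell$ gives $\langle\psi_0|A|\psi_0\rangle=\ell(\bar A\Phi)$.

## Appendix D: Correlations, dynamics and dispersion

**Lemma 2.** *For $\phi\in\mathcal X$ and all cells $i,j$,*

$$\big|\ell(\bar Z_i\phi)-\ell(\bar Z_i\Phi)\,\ell(\phi)-\phi_{|i\rangle}\big|\le Cg\,\frac{\|\phi\|_j}{\langle d(i,j)\rangle}. \tag{D1}$$

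*Proof.* Define $b(\sigma,\tau)=\ell(\hat\sigma\hat\tau\Phi)-\ell(\sigma)\ell(\tau)$, extended bilinearly with $\hat\Phi=1$. It vanishes if either argument is $\Phi$. Let $d(\sigma,\tau)$ be the distance between the supports, and put

$$m=\sup_{\sigma,\tau\ne\Phi}|b(\sigma,\tau)|\,\langle d(\sigma,\tau)\rangle .$$

This is finite at fixed $N$. For overlapping supports, $|b|\le Cg^2$ by (B6). For disjoint supports, apply $\ell$ to the identity

$$\bar H\hat\sigma\hat\tau\Phi=\hat\tau\bar H\sigma+\hat\sigma\bar H\tau+\Gamma,\qquad\Gamma=[[\bar Y,\hat\sigma],\hat\tau]\Phi .$$

Using $\ell\bar H=0$, we obtain

$$(E(\sigma)+E(\tau))\,b(\sigma,\tau)=-b(K\sigma,\tau)-b(\sigma,K\tau)-\ell(\Gamma).$$

By (B4), the first two terms on the right are at most $C\epsilon m(E(\sigma)+E(\tau))/\langle d(\sigma,\tau)\rangle$.

Only sets $X$ meeting both supports contribute to $\Gamma$, and these have $\langle X\rangle\ge\langle d(\sigma,\tau)\rangle$. The part of $\Gamma$ due to $Y_1$ has no $\Phi$ component, so (B6) applies to it. Hence $|\ell(\Gamma)|\le Cg(E(\sigma)+E(\tau))/\langle d(\sigma,\tau)\rangle$. Altogether $m\le C\epsilon m+Cg$, so $m\le Cg$.

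It suffices to prove (D1) for a configuration $\phi=\sigma$. If $i\in\operatorname{supp}\sigma$, the left side is $O(g)$, by $\bar Z_i=Z_i+O(g)$ and (B6). In this case $\|\sigma\|_j\ge\langle d(i,j)\rangle$.

If $i\notin\operatorname{supp}\sigma$, then $\hat\sigma$ commutes with $\bar Z_i$, and the left side equals $|b(\sigma,\bar Z_i\Phi)|$. The claim follows from $m\le Cg$, from $\|\bar Z_i\Phi\|_i\le C$, and from

$$\langle d(i,j)\rangle\le\|\sigma\|_j\,\langle d(\sigma,\tau)\rangle\,\|\tau\|_i .\qquad∎$$

**The effective matrix.** Define

$$G_{ij}=\ell(\bar Z_i\bar\Pi\bar Z_j\Phi),\qquad M_{ij}=\ell\big(\bar Z_i(\bar H-2)\bar\Pi\bar Z_j\Phi\big).$$

By (B1), $\bar Z_j\Phi=|j\rangle+O(g)$ in $\|\cdot\|_j$. Equations (C2) and (D1) then show that the entries of $G-1$ and $S(0)-1$ are at most $Cg/\langle d(i,j)\rangle$. The entries of $M+V$ are at most $Cg^2/\langle d(i,j)\rangle$.

Since $\sum_r\langle r\rangle^{-1}<\infty$, the same orders bound the row sums, column sums and operator norms. Hence

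$$\Omega(\zeta)=2+G^{-1/2}MG^{-1/2}=2-V+O(g^2)$$

is analytic on the disc $|\zeta|\le2g^2/\eta$. The Schwarz lemma gives

$$\|\Omega(1)-\Omega(0)\|\le C\eta . \tag{D2}$$

For $\zeta=0,1$, the matrix $G$ is the Gram matrix of the vectors $\Pi Z_j\psi_0$. Therefore $\xi_i=\sum_j(G^{-1/2})_{ji}\Pi Z_j\psi_0$ is an orthonormal basis of the band, and $\Omega(\zeta)$ is the matrix of $H(\zeta)-E_0$ in this basis.

**Proof of (4).** The subspace with exactly one low fermion per cell is invariant under $H(0)$ and under every $Z_j$. On it, $H(0)$ equals $H_{\rm ps}$ up to a constant. The ground state of $H(0)$ is unique and overlaps $\Phi$, so it lies in this subspace. The band, which is spanned by the $\Pi Z_j\psi_0$, lies in it too. Hence the eigenvalues of $\Omega(0)$ are $\omega_1^{\rm ps},\dots,\omega_N^{\rm ps}$. Weyl's inequality and (D2) give (4). ∎

**Proof of Theorem 2.** Take $\Omega=\Omega(1)$. The band contributes $G^{1/2}e^{-i\Omega t}G^{1/2}$ to $S(t)$. By the Cauchy–Schwarz inequality, the rest has norm at most $\|S(0)-G\|\le Cg$ at every time. This proves (5).

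For (6), note that $Z_j^2$ is a projection. The bounds on $S(0)$ and $G$ give

$$\|(1-Z_j^2)\psi_0\|^2\le1-S_{jj}(0)\le Cg,\qquad\|Z_j\psi_0-\xi_j\|^2\le2-2(G^{1/2})_{jj}\le Cg .$$

Thus $Z_j$ exchanges $\psi_0$ and $\xi_j$, and $1-Z_j^2$ annihilates both, up to $O(\sqrt g)$. Since $(n_{j+}+n_{j-}-1)^2=1-Z_j^2$, we may replace $n_{j+}$ by $(1+Z_j)/2$ on these two vectors with the same error.

Let $N_j^L$ count the fermions in the left half of $I_j$, and let $\mathcal N$ count the high particles in the cells $X=\{j-1,j,j+1\}$. The one-body operator underlying $N_j^L-n_{j+}$ acts only on modes of $X$ and has norm at most one. By (S4) and (A1), it is $O(e^{-\beta/2})$ on the low modes. For unit vectors $\psi$, therefore,

$$\|(N_j^L-n_{j+})\psi\|\le Ce^{-\beta/2}+\|\mathcal N\psi\| .$$

By (A5) and (S1), $\|\mathcal N^2\|_X\le Ce^{-1.62\beta}$. Together with (B1) and (C2), this bounds both

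$$\|\mathcal N\psi_0\|^2=\ell(\overline{\mathcal N^2}\Phi)\quad\text{and}\quad\|\mathcal N\Pi Z_l\psi_0\|^2=\ell(\bar Z_l\bar\Pi\,\overline{\mathcal N^2}\,\bar\Pi\bar Z_l\Phi)$$

by $Ce^{-1.62\beta}$. The column sums of $G^{-1/2}$ are bounded, so $\|\mathcal N\xi_j\|^2$ obeys the same bound.

Finally, $\|(H-E_0-2)\xi_j\|\le0.09g$. On the span of $\psi_0$ and $\xi_j$, the operator $H-E_0+V_1N_j^L$ thus acts as the $2\times2$ matrix of Sec. II.C, up to $C\sqrt g(|V_1|+1)$. Duhamel's formula gives (6) at $t=t_1$. The later evolution is unitary and preserves the error. ∎

**Proof of Theorem 3.** On the ring the orbitals of different cells are translates of each other, and $T$ is translation invariant by uniqueness. Hence $\Omega(\zeta)$ is circulant. So is the matrix $\Lambda$ defined by $\bar H\bar\Pi|j\rangle=\sum_i\Lambda_{ij}\bar\Pi|i\rangle$, whose eigenvalue at momentum $k$ is $\omega(k)$. From (C2),

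$$\Lambda-2=(P\bar\Pi P)^{-1}P(\bar H-2)\bar\Pi P=-V+O(g^2)$$

in $\|\cdot\|_j$. Thus $\sum_id(i,j)\,|(\Lambda-2+V)_{ij}|\le Cg^2$, which implies (8).

By (D2), it suffices to prove (7) for $H_{\rm ps}$. Apply Appendix B to $H_0+yY_0$ on the pseudo-spin subspace, with complex $|y|\le c/g$ and a small constant $c$. There $H_0$ has only the levels $0,2,4,\dots$, and level $2$ is spanned by the $|j\rangle$. The contour $|z-2|=1$ therefore yields a matrix $\Lambda$ that is analytic in $y$ with uniformly bounded column sums. By Cauchy's estimate, $\omega^{\rm ps}(k)$ equals its second-order Taylor polynomial up to $O(g^3)$, uniformly in $N$.

The coefficients follow from Rayleigh–Schrödinger theory. The first-order matrix is $-V$. At second order the intermediate states have three flipped spins, and the energy denominator is $4$. After the ground-state shift is subtracted, the diagonal element is $\frac14\sum_lV_{jl}^2$ and the off-diagonal elements are $-\frac14(V^2)_{ij}$. Hence

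$$\omega^{\rm ps}(k)=2-\hat V(k)+\tfrac14\Big[2\sum_lV_{jl}^2-\hat V(k)^2\Big]+O(g^3).$$

Squaring and restoring $J$ gives (7). ∎

## References

[1] L. Cao, S. I. Mistakidis, X. Deng and P. Schmelcher, Chem. Phys. **482**, 303 (2017); arXiv:1606.08358.

[2] X. Yin, L. Cao and P. Schmelcher, EPL **110**, 26004 (2015); arXiv:1411.4154.

[3] X. Gao *et al.*, *Magnetic monopole induced polarons in atomic superlattices*, arXiv:2211.11481.

[4] P. Pfeuty, Ann. Phys. (N.Y.) **57**, 79 (1970).

[5] S. Fey and K. P. Schmidt, Phys. Rev. B **94**, 075156 (2016); A. Duft, P. Adelhardt, J. A. Koziol, A. A. Buchheit and K. P. Schmidt, arXiv:2609.18761.

[6] M. Combescot and W. Pogosov, arXiv:0708.0526; A. Kantian, A. J. Daley, P. Törmä and P. Zoller, arXiv:0707.4668; F. Hirsch, O. K. Diessel, R. Ołdziejewski and R. Schmidt, arXiv:2607.19467.

[7] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); N. Datta and T. Kennedy, J. Stat. Phys. **108**, 373 (2002).

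[8] D. A. Yarotsky, *Quasi-particles in weak perturbations of non-interacting quantum lattice systems*, arXiv:math-ph/0411042.

[9] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

[10] M. F. Lapa and M. Levin, arXiv:2107.11396.

[11] M. B. Hastings, J. Math. Phys. **60**, 042201 (2019); W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019).

[12] S. Del Vecchio, J. Fröhlich and A. Pizzo, *A uniform spectral gap for a one-dimensional interacting insulator*, arXiv:2612.39955.

[13] R. R. Coifman and Y. Meyer, C. R. Acad. Sci. Paris, Sér. I **312**, 259 (1991).

[14] B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984); B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983); B. Simon, Ann. Math. **120**, 89 (1984).
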